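\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Lin}{Span}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathrm M}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\mC}{{\mathcal C}}

\begin{document}

\title{Vanishing, connectivity, and shellability for Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

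\subjclass[2020]{05B35, 14T20, 14F17, 52B22}

\begin{abstract}
We prove a topological Kawamata--Viehweg vanishing theorem for all matroids and all generalized permutohedra. It says that the flats on which a submodular function is positive form a complex that is rationally acyclic in the range predicted by the numerical dimension. For nonnegative functions we obtain the same vanishing for homotopy groups. We also show that tropical initial degenerations of matroids are shellable, as conjectured by Wang.
\end{abstract}

\maketitle

\section{Introduction}
\renewcommand*{\thethm}{\Alph{thm}}

By a theorem of Folkman \cite{Fol}, the order complex of the nonempty proper flats of a matroid has reduced homology only in its top degree. Mikhalkin and Ziegler conjectured that the part of this complex in a generic half-space is still highly connected. This is the local statement behind tropical Lefschetz theorems, and with rational coefficients it is proven in \cite{AB}. For matroids realizable over $\C$, the rational versions of both statements follow from one theorem in algebraic geometry, which predicts considerably more.

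Let $\M$ be a loop-free matroid of rank $d+1$ on $E$, with Bergman fan supported on $L_\M\subseteq\R^E/\R\mathbf 1$. Let $P$ be a generalized permutohedron in the dual space, and let $f_P$ be its submodular function. We write $\Delta(\M,P)$ for the order complex of the flats $F$ with $f_P(F)>0$. The \emph{numerical dimension} $\nu(\M,P)$ is the dimension of the image of $L_\M$ in the dual of $\Lin(P-P)$.

If $\M$ is realized over $\C$ and $P$ is rational, then $\sum_F f_P(F)D_F$ is a nef divisor of numerical dimension $\nu=\nu(\M,P)$ on the wonderful variety, and $\Delta(\M,P)$ is the dual complex of its positive part. The Kawamata--Viehweg vanishing theorem, applied to a small multiple of this divisor, shows that $\Delta(\M,P)$ has no reduced rational homology below degree $\nu-1$. For a non-realizable matroid there is no variety to which this argument applies. Eur, Fink, and Larson \cite{EFL} prove strong vanishing theorems for the line bundles of generalized permutohedra on wonderful varieties, and they extend the consequences for Euler characteristics to all matroids. This leaves the problem of whether the topological vanishing holds for all matroids. Our main result solves it.

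\begin{thm}[= Theorem \ref{thm:vanishing2}]
\label{thm:vanishing}
Let $\M$ be a loop-free matroid and let $P$ be a generalized permutohedron. Then
\[
\widetilde H_i\big(\Delta(\M,P);\Q\big)=0\qquad\text{for all } i<\nu(\M,P)-1 \ .
\]
\end{thm}

The bound is attained for every $\M$ and every value $0\leq\nu\leq d$ (Remark \ref{rem:sharp}). The coefficients cannot be replaced by $\Z$, by an example in \cite{AB}.

A full-dimensional $P$ can be shrunk, without changing $\Delta(\M,P)$, so that $f_P$ becomes strictly submodular. This ample case contains the rational acyclicity statements above. In general no such perturbation exists, even when $\nu=d$. For instance, let $\M=U_{3,6}$ and let $P$ be the sum of three segments centered at the origin, in the directions $e_1-e_2$, $e_3-e_4$, and $e_5-e_6$. Then $\nu=d=2$, but $f_P$ vanishes on three flats that partition $E$, and a strictly submodular function with $f(\emptyset)=f(E)=0$ is positive on at least one of them.

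Our proof has two steps. A Bochner formula and the Hodge--Riemann relations of \cite{AHK} turn a cohomology class of degree $k-1$ into a logarithmic $k$-form whose residues lie on strata contracted by $P$. We then show that no such form exists for $k<\nu$. The reason is that a nonzero $k$-form has poles along at least $k+1$ atoms, whereas $k+1$ independent ratios of coordinates contract at most $k$ atoms.

\medskip

When $P$ contains the origin, Hodge theory can be replaced by tropical convexity, and the conclusion is stronger.

\begin{thm}[= Theorem \ref{thm:connectivity2}]
\label{thm:connectivity}
If $f_P\geq 0$, then $\Delta(\M,P)$ is $(\nu(\M,P)-2)$-connected.
\end{thm}

Tropical convexity also settles a question about the object that stands in for the wonderful variety in \cite{EFL}. For a generic vector $w$, let $\mC_w(\M)$ be the complex of faces of the permutohedron whose normal cones meet $L_\M+w$. The corresponding union of toric strata is the \emph{tropical initial degeneration} of $\M$, which is Cohen--Macaulay by \cite{EFL}. The following was conjectured by Wang \cite[Conjecture A.6]{Wang}.

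\begin{thm}[= Theorem \ref{thm:shelling2}]
\label{thm:shelling}
For every loop-free matroid $\M$ and every generic $w$, the polytopal complex $\mC_w(\M)$ is shellable.
\end{thm}

\medskip

\noindent{\em Related work. }
The half-space theorem for matroids realizable over $\C$ is derived from mixed Hodge modules in \cite{HSWW}. A vanishing theorem for the positive rays of an ample divisor, modelled on Kodaira--Akizuki--Nakano vanishing, is used in \cite{Pos} to prove positivity of the $g$-polynomial. Together with \cite{AB} and \cite{EFL}, these are the closest precedents of Theorem \ref{thm:vanishing} known to us. The computation in \S\ref{subsec:bochner} follows the method of Garland \cite{Gar}. A numerical form of Kawamata--Viehweg vanishing is proven in rank three in \cite{Cheng}. Covers by tropically convex sets, as in \S\ref{subsec:connectivity}, are used in \cite[Appendix A]{Wang} to study $\mC_w(\M)$.

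\section{Preliminaries}
\renewcommand*{\thethm}{\arabic{section}.\arabic{thm}}

\subsection*{Notation}
We fix a loop-free matroid $\M$ of rank $d+1$ on a finite set $E$, with rank function $\rk$ and closure operator $\cl$. An \emph{atom} is a flat of rank one. We put $N_\R=\R^E/\R\mathbf 1$ and identify its dual $N_\R^\vee$ with the vectors in $\R^E$ of coordinate sum zero. The indicator vector of $S\subseteq E$ is $e_S$, and $m(S)=\langle m,e_S\rangle$ for $m\in N_\R^\vee$. A space is $(-1)$-connected if it is nonempty, and every space is $(-2)$-connected.

\subsection{Bergman fans}
\label{subsec:bergman}

A \emph{flag} is a possibly empty chain of nonempty proper flats, and its \emph{length} is its cardinality. For a flag $\sigma$, let $\lk(\sigma)$ be the set of flats $G\notin\sigma$ for which $\sigma\cup\{G\}$ is a flag. The \emph{Bergman fan} $\Sigma_\M$ has one cone for each flag $\sigma$, spanned by the vectors $e_F$ with $F\in\sigma$. Its support $L_\M$ has dimension $d$. A vector $x\in\R^E$ represents a point of $L_\M$ if and only if all the sets $\{e\mid x_e\geq t\}$ are flats. Since intersections of flats are flats, these vectors are closed under the coordinatewise minimum.

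The Bergman fan of the free matroid on $E$ is the \emph{braid fan}. It is the normal fan of the permutohedron.

\subsection{Generalized permutohedra}
\label{subsec:permutohedra}

A polytope $P\subseteq N_\R^\vee$ is a \emph{generalized permutohedron} if each of its edges is parallel to a \emph{root} $e_a-e_b$. Equivalently, its support function $\phi_P(x)=\max_{m\in P}\langle m,x\rangle$ is linear on the cones of the braid fan. Setting $f_P(S)=\phi_P(e_S)$ identifies generalized permutohedra with submodular functions vanishing on $\emptyset$ and $E$. No integrality is assumed.

For a flag $\sigma$, let $P_\sigma$ be the face of $P$ on which $\sum_{F\in\sigma}e_F$ is maximal. As $\phi_P$ is linear on the cone of $\sigma$, every $m\in P_\sigma$ satisfies $m(F)=f_P(F)$ for all $F\in\sigma$.

\subsection{Chow rings and the Hodge index theorem}

The real Chow ring $A^*(\M)$ is generated by one variable $x_F$ for each nonempty proper flat. The relations are $x_Fx_G=0$ for incomparable $F$ and $G$, and
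\begin{equation}
\label{equ:linear}
\sum_F m(F)\,x_F=0\qquad\text{for all } m\in N_\R^\vee \ .
\end{equation}
Write $x_\sigma=\prod_{F\in\sigma}x_F$. There is a linear map $\deg\colon A^d(\M)\to\R$ with $\deg(x_\sigma)=1$ for all flags of length $d$. We fix the ample class $h=\sum_F|F|\,|E\setminus F|\,x_F$.

By \cite{AHK}, the fan $\Sigma_\M$ is a Lefschetz fan in the sense of \cite{ADH}, so the Hodge--Riemann relations hold on all of its stars. In degrees zero and one they read as follows.

\begin{thm}[\cite{AHK,ADH}]
\label{thm:HR}
Let $\tau$ be a flag of length $j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\deg(h^{d-j}x_\tau)>0$.
\item Assume $j\leq d-2$, and let $\xi=\sum_{F\in\lk(\tau)}\xi_Fx_F$ satisfy $\deg(\xi h^{d-j-1}x_\tau)=0$. Then $\deg(\xi^2h^{d-j-2}x_\tau)\leq 0$. If equality holds, there is $m\in N_\R^\vee$ with $m(F)=0$ for $F\in\tau$ and $m(F)=\xi_F$ for $F\in\lk(\tau)$.
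\end{enumerate}
\end{thm}

\subsection{Independent pairs}
\label{subsec:pairs}

Let $(a_j,b_j)_{j\in J}$ be a finite family of pairs of distinct elements of $E$, with roots $\alpha_j=e_{a_j}-e_{b_j}$. For $A\subseteq J$ put
\[
S_A=\bigcup_{j\in A}\{a_j,b_j\}\qquad\text{and}\qquad r(A)=\rk(S_A) \ .
\]
We call $I\subseteq J$ \emph{independent} if $r(A)\geq|A|+1$ for every nonempty $A\subseteq I$. These are the independent sets of a matroid $\D$ on $J$, the Dilworth truncation. Its rank function is
\begin{equation}
\label{equ:dilworth}
\rk_\D(A)=\min\sum_i\big(r(A_i)-1\big) \ ,
\end{equation}
where the minimum is over all partitions of $A$ into nonempty sets $A_i$ (see \cite[\S 11.1]{Ox} and \cite[Chapter 48]{Sch}).

\begin{lem}
\label{lem:rank}
If the roots $\alpha_j$ span $\Lin(P-P)$, then $\rk_\D(J)\geq\nu(\M,P)$.
\end{lem}

\begin{proof}
By the definition of $\nu(\M,P)$, there are a cone of $\Sigma_\M$ and a set $I\subseteq J$ of size $\nu(\M,P)$ such that the $\alpha_j$ with $j\in I$ are linearly independent on that cone. Let $\emptyset\neq A\subseteq I$. The $\alpha_j$ with $j\in A$ factor through the projection to $\R^{S_A}/\R\mathbf 1$. This projection maps $L_\M$ into $L_{\M|S_A}$, which has dimension $r(A)-1$. Hence $|A|\leq r(A)-1$, and $I$ is independent.
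\end{proof}

\section{Kawamata--Viehweg vanishing on Bergman fans}

\subsection{Independent pairs and contraction}

A birational map $\mathbb P^s\dashrightarrow(\mathbb P^1)^s$ given by $s$ ratios of linear forms has a Jacobian of degree $s-1$, so it contracts at most $s-1$ hyperplanes. We begin with a version of this fact for arbitrary matroids.

\begin{lem}
\label{lem:jacobian}
Let $I$ be a nonempty independent family of pairs. For all but at most $|I|-1$ atoms $p$, some $|I|-1$ of the pairs are disjoint from $p$ and independent in $\M/p$.
\end{lem}

\begin{proof}
Call a nonempty $A\subseteq I$ \emph{tight} if $r(A)=|A|+1$, and say that $A$ \emph{spans} $p$ if $p\subseteq\cl(S_A)$. For tight sets $A$ and $B$, submodularity and independence give
\begin{equation}
\label{equ:tight}
\rk\big(\cl(S_A)\cap\cl(S_B)\big)\leq r(A)+r(B)-r(A\cup B)\leq|A\cap B|+1 \ .
\end{equation}
If $A\cap B\neq\emptyset$, the left side is at least $r(A\cap B)\geq|A\cap B|+1$. In that case $A\cup B$ and $A\cap B$ are tight, and $\cl(S_A)\cap\cl(S_B)=\cl(S_{A\cap B})$. So the minimal tight sets spanning an atom $p$ are pairwise disjoint. Their number $\mu(p)$ is therefore the largest size of a collection of pairwise disjoint tight sets spanning $p$.

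Suppose that $\mu(p)\leq 1$. Then there is $j\in I$ such that no tight subset of $I\setminus\{j\}$ spans $p$. Singletons are tight, so the pairs in $I\setminus\{j\}$ are disjoint from $p$. A nonempty $A\subseteq I\setminus\{j\}$ either is not tight or does not span $p$, and in both cases $\rk(S_A\cup p)-1\geq|A|+1$. Thus $I\setminus\{j\}$ is independent in $\M/p$. It now suffices to prove
\begin{equation}
\label{equ:count}
\sum_p\max\{\mu(p)-1,0\}\leq|I|-1 \ .
\end{equation}

We use induction on $|I|$. If $|I|=1$, then $\mu(p)\leq 1$ for all $p$. Otherwise, pick $j\in I$, and set $I'=I\setminus\{j\}$ and $\Lambda=\cl\{a_j,b_j\}$. Let $\M'$ be the principal truncation of $\M$ along the rank-two flat $\Lambda$ \cite[\S 7.3]{Ox}. Its rank function is
\[
\rk'(X)=\min\{\rk(X),\ \rk(X\cup\Lambda)-1\} \ .
\]
This formula shows that $\M'$ is loop-free, that its atoms are $\Lambda$ and the atoms of $\M$ outside $\Lambda$, and that $I'$ is independent in $\M'$. Let $\mu'$ be the function $\mu$ for $\M'$ and $I'$. If $A\neq\{j\}$ is tight and spans $p$, the formula also gives
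\[
\rk'(S_{A\setminus\{j\}}\cup p)\leq|A\setminus\{j\}|+1 \ ,
\]
by the first term of the minimum if $j\notin A$ and by the second if $j\in A$. So $A\setminus\{j\}$ is tight in $\M'$ and spans the atom of $\M'$ containing $p$. In particular, $\mu'(p)\geq\mu(p)$ for all atoms $p\not\subseteq\Lambda$.

For $p\subseteq\Lambda$, one minimal tight set spanning $p$ is $\{j\}$, and the other $\mu(p)-1$ lie in $I'$. Let $A$ and $B$ be such subsets of $I'$ for two different atoms in $\Lambda$. If they met, then $A\cup B$ would be a tight set with $\Lambda\subseteq\cl(S_{A\cup B})$, contradicting \eqref{equ:tight} for the disjoint tight sets $A\cup B$ and $\{j\}$. All these subsets are therefore pairwise disjoint, and
\[
\sum_{p\subseteq\Lambda}(\mu(p)-1)\leq\mu'(\Lambda)\leq\max\{\mu'(\Lambda)-1,0\}+1 \ .
\]
The left side of \eqref{equ:count} thus exceeds the corresponding sum for $\M'$ and $I'$ by at most one. This completes the induction.
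\end{proof}

\subsection{Logarithmic forms and their poles}

\begin{defn}
\label{def:form}
A \emph{$k$-form} on $\M$ is an alternating real-valued function $z$ on the ordered flags of length $k$ with the following property. For every ordered flag $\tau$ of length $k-1$ there is $m_\tau\in N_\R^\vee$ such that
\[
m_\tau(F)=0\ \text{ for } F\in\tau\qquad\text{and}\qquad m_\tau(F)=z(F,\tau)\ \text{ for } F\in\lk(\tau) \ .
\]
Here an ordered flag is a flag with an arbitrary ordering of its members. A $0$-form is a real number.
\end{defn}

The model for this definition is the collection of iterated residues of a logarithmic form on a wonderful variety. If $k\geq 1$ and $p\neq E$ is an atom, we define the \emph{residue} of a $k$-form $z$ along $p$ by
\[
z_p(G_1,\ldots,G_{k-1})=z(G_1\cup p,\ldots,G_{k-1}\cup p,\,p) \ .
\]
This is a $(k-1)$-form on the loop-free matroid $\M/p$. Indeed, if $p\in\tau$, the restriction of $m_\tau$ to $E\setminus p$ has sum zero, and $m_\tau(G\cup p)=m_\tau(G)$ for $G\subseteq E\setminus p$. We call $p$ a \emph{pole} of $z$ if $z_p\neq 0$.

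\begin{lem}
\label{lem:poles}
A nonzero $k$-form with $k\geq 1$ has at least $k+1$ poles.
\end{lem}

\begin{proof}
Let $z(F,\tau)\neq 0$, where $F$ is the smallest member of the flag. The atoms in $F$ partition $F$, so one of them has $m_\tau(p)\neq 0$. It lies in $\lk(\tau)$, and hence it is a pole. If $k=1$, the equation $m_\tau(E)=0$ provides a second pole.

Let $k\geq 2$. By induction, $z_p$ has at least $k$ poles. They correspond to $k$ distinct rank-two flats $X\supseteq p$, each of which is the smallest member of a flag $\tau'$ with $z(p,\tau')\neq 0$. Since $m_{\tau'}(X)=0$ and $m_{\tau'}(p)\neq 0$, there is an atom $q\neq p$ in $X$ with $z(q,\tau')=m_{\tau'}(q)\neq 0$. As $X=\cl(p\cup q)$, we obtain $k$ distinct poles other than $p$.
\end{proof}

A flat \emph{separates} a pair if it contains exactly one of its two elements. We say that a pair is \emph{free} on a flag $\sigma$ if it is separated by some member of $\lk(\sigma)$, but by no member of $\sigma$.

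\begin{prop}
\label{prop:free}
Let $z$ be a nonzero $k$-form, and let $I$ be an independent family of $k+1$ pairs. Then one of the pairs is free on a flag $\sigma$ with $z(\sigma)\neq 0$.
\end{prop}

\begin{proof}
If $k=0$, the only pair $(a,b)$ has rank two. It is separated by $\cl\{a\}$, so it is free on the empty flag.

Let $k\geq 1$. By Lemmas \ref{lem:jacobian} and \ref{lem:poles}, there is a pole $p$ such that $k$ of the pairs are disjoint from $p$ and independent in $\M/p$. By induction, one of these is free on a flag $\sigma'$ of $\M/p$ with $z_p(\sigma')\neq 0$. It is then free on the flag $\sigma=\{p\}\cup\{G\cup p\mid G\in\sigma'\}$, and $z(\sigma)\neq 0$.
\end{proof}

\subsection{A Bochner formula}
\label{subsec:bochner}

We next produce forms from cohomology classes.

\begin{prop}
\label{prop:bochner}
Let $0\leq k<d$, and assume that $\widetilde H^{k-1}(\Delta(\M,P);\R)\neq 0$. Then there is a nonzero $k$-form $z$ such that $e_G$ is constant on $P_\sigma$ whenever $z(\sigma)\neq 0$ and $G\in\lk(\sigma)$.
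\end{prop}

\begin{proof}
Write $\Delta=\Delta(\M,P)$, $f=f_P$, and $f^+=\max\{f,0\}$. In the sums below, $\tau$, $\sigma$, and $\rho$ run over the flags in $\Delta$ of lengths $k-1$, $k$, and $k+1$, each with a fixed ordering. Put $f_\sigma=\prod_{F\in\sigma}f(F)>0$, and similarly for $\tau$ and $\rho$. By Theorem \ref{thm:HR}(a), the formula
\[
(c,c')=\sum_\sigma f_\sigma\deg(h^{d-k}x_\sigma)\,c(\sigma)c'(\sigma)
\]
defines an inner product on the $(k-1)$-cochains of $\Delta$. By assumption, there is a nonzero cocycle $c$ orthogonal to all coboundaries. Extend $c$ by zero to all flags of length $k$, and set
\[
\xi_\tau=\sum_{F\in\lk(\tau)}f^+(F)\,c(F,\tau)\,x_F \ .
\]
Orthogonality to the coboundary of the cochain dual to $\tau$ says that
\begin{equation}
\label{equ:primitive}
\deg(\xi_\tau h^{d-k}x_\tau)=0 \ .
\end{equation}

We claim that
\begin{equation}
\label{equ:bochner}
\sum_\tau f_\tau\,\xi_\tau^2\,x_\tau=\sum_\sigma f_\sigma\,c(\sigma)^2\,x_\sigma\sum_Gf^+(G)\,x_G \ .
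\end{equation}
If $k=0$, then $\Delta$ has no vertices and both sides vanish. Otherwise, expand $\xi_\tau^2$. The terms involving a square $x_F^2$ add up to the terms on the right with $G\in\sigma$. The remaining terms add up to
\[
\sum_{\rho=(F_0,\ldots,F_k)}f_\rho\,x_\rho\sum_{i\neq j}c(F_i,\rho_{ij})\,c(F_j,\rho_{ij}) \ ,
\]
where $\rho_{ij}$ is obtained from $\rho$ by omitting $F_i$ and $F_j$. Let $\rho_i$ be obtained by omitting $F_i$. For $i<j$ we have $c(\rho_j)=(-1)^ic(F_i,\rho_{ij})$ and $c(\rho_i)=(-1)^{j-1}c(F_j,\rho_{ij})$. Since $c$ is a cocycle, it follows that
\[
0=\Big(\sum_i(-1)^ic(\rho_i)\Big)^2=\sum_ic(\rho_i)^2-\sum_{i\neq j}c(F_i,\rho_{ij})\,c(F_j,\rho_{ij}) \ .
\]
So the remaining terms equal $\sum_\rho f_\rho x_\rho\sum_ic(\rho_i)^2$. This is the sum of the terms on the right of \eqref{equ:bochner} with $G\notin\sigma$, which proves the claim.

Now multiply \eqref{equ:bochner} by $h^{d-k-1}$ and take degrees. Each summand on the left is nonpositive, by \eqref{equ:primitive} and Theorem \ref{thm:HR}(b). For a summand on the right, take any $m\in P_\sigma$. Then $f^+-m$ is nonnegative on all flats and vanishes on $\sigma$, so \eqref{equ:linear} gives
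\begin{multline}
\label{equ:nef}
\deg\Big(h^{d-k-1}x_\sigma\sum_Gf^+(G)x_G\Big)\\
=\sum_{G\in\lk(\sigma)}\big(f^+(G)-m(G)\big)\deg(h^{d-k-1}x_\sigma x_G)\geq 0 \ .
\end{multline}
Hence every summand on both sides is zero.

Define $z(\sigma)=f_\sigma c(\sigma)$ on the flags in $\Delta$, and $z=0$ on all other flags. For $\tau$ in $\Delta$, the number $z(F,\tau)$ is the coefficient of $x_F$ in $f_\tau\xi_\tau$. The equality case of Theorem \ref{thm:HR}(b) thus provides the vector $m_\tau$ required in Definition \ref{def:form}. For $\tau$ not in $\Delta$ we can take $m_\tau=0$. So $z$ is a nonzero $k$-form. Finally, if $z(\sigma)\neq 0$, equality holds in \eqref{equ:nef}. By Theorem \ref{thm:HR}(a), this forces $m(G)=f^+(G)$ for all $m\in P_\sigma$ and all $G\in\lk(\sigma)$.
\end{proof}

\subsection{Vanishing for generalized permutohedra}

Theorem \ref{thm:vanishing} follows by playing the last two propositions against each other.

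\begin{thm}
\label{thm:vanishing2}
Let $\M$ be a loop-free matroid and let $P\subseteq N_\R^\vee$ be a generalized permutohedron. Then $\widetilde H_{k-1}(\Delta(\M,P);\Q)=0$ for all $0\leq k<\nu(\M,P)$.
\end{thm}

\begin{proof}
The space $\Lin(P-P)$ is spanned by roots. By Lemma \ref{lem:rank}, it contains the roots $\alpha_j$ of an independent family $I$ of $k+1$ pairs. Choose $m_0$ in the relative interior of $P$ and $\delta>0$ such that
\[
Z=m_0+\delta\sum_{j\in I}[-\alpha_j,\alpha_j]\subseteq P \ .
\]
For $0<\epsilon<1$, the generalized permutohedron $Q=(1-\epsilon)P+\epsilon Z$ lies in $P$, so $f_Q\leq f_P$. For small $\epsilon$, the function $f_Q$ is positive wherever $f_P$ is. Then $\Delta(\M,Q)=\Delta(\M,P)$.

Suppose that the homology group in question is nonzero. Since $k<\nu(\M,P)\leq d$, Proposition \ref{prop:bochner} applies to $Q$ and yields a nonzero $k$-form $z$. By Proposition \ref{prop:free}, some pair $j\in I$ is free on a flag $\sigma$ with $z(\sigma)\neq 0$. No member of $\sigma$ separates this pair, so $\alpha_j$ vanishes on $\sum_{F\in\sigma}e_F$. As $Q$ has a segment parallel to $\alpha_j$ as a Minkowski summand, the face $Q_\sigma$ contains such a segment. On the other hand, some $G\in\lk(\sigma)$ separates the pair, so $\alpha_j(G)\neq 0$. Then $e_G$ is not constant on $Q_\sigma$, contrary to the choice of $z$.
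\end{proof}

\begin{rem}
The fan $\Sigma_\M$ can carry nef classes that do not come from generalized permutohedra. We do not prove vanishing for those, because Lemma \ref{lem:jacobian} is specific to roots.
\end{rem}

\section{Connectivity and shellability}

\subsection{Connectivity for nonnegative functions}
\label{subsec:connectivity}

A subset of a matroid is \emph{cyclic} if it is a union of circuits, that is, if the restriction to it has no coloops. The argument for the next lemma is the usual vertex decomposition of a matroid complex.

\begin{lem}
\label{lem:cyclic}
Let $\D$ be a matroid of rank $s$ on $J$, and let $\mathcal N$ be a collection of nonempty cyclic sets. Then the complex $K$ of all subsets of $J$ containing no member of $\mathcal N$ is $(s-2)$-connected.
\end{lem}

\begin{proof}
We use induction on $|J|$, and may assume $s\geq 1$. Let $j$ be a non-loop. Then $\{j\}$ is not cyclic, so $j$ is a vertex of $K$. If $j$ is a coloop, it lies in no member of $\mathcal N$, and $K$ is a cone.

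Otherwise, the deletion of $j$ from $K$ is defined by the members of $\mathcal N$ avoiding $j$. These are cyclic in $\D\setminus j$, which has rank $s$. The link of $j$ is defined by the sets $C\setminus\{j\}$ with $C\in\mathcal N$. These are nonempty and cyclic in $\D/j$, which has rank $s-1$. So $K$ is obtained from an $(s-2)$-connected complex by attaching a cone along an $(s-3)$-connected subcomplex, and it is $(s-2)$-connected.
\end{proof}

For a family of pairs as in \S\ref{subsec:pairs} and $A\subseteq J$, consider the open set
\[
U_A=\{x\in L_\M\mid x_{a_j}>x_{b_j}\text{ for all } j\in A\}\subseteq L_\M \ .
\]

\begin{lem}
\label{lem:cover}
Each $U_A$ is empty or contractible. If $A$ is minimal with $U_A=\emptyset$, then $A$ is nonempty and cyclic in the Dilworth truncation $\D$.
\end{lem}

\begin{proof}
The representatives of points of $U_A$ are closed under adding constants and under the coordinatewise minimum. In other words, $U_A$ is tropically convex, and it contracts to any of its points $y$ as in \cite{DS}: send $x$ to $\min\{x,y+\lambda\mathbf 1\}$, and let $\lambda$ move linearly from $\max_e(x_e-y_e)$ to $\min_e(x_e-y_e)$.

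For $B\subseteq J$ put $F_B=\cl\{a_j\mid j\in B\}$. Call $B$ \emph{blocked} if it is nonempty and $b_j\in F_B$ for all $j\in B$. We claim that $U_A=\emptyset$ if and only if $A$ has a blocked subset. Let $B\subseteq A$ be blocked, let $x\in L_\M$, and choose $j\in B$ with $x_{a_j}$ minimal. The flat $\{e\mid x_e\geq x_{a_j}\}$ contains $F_B$ and hence $b_j$, so $x\notin U_A$. Conversely, suppose that $A$ has no blocked subset. Then the sets $A_0=A$ and $A_{i+1}=\{j\in A_i\mid b_j\in F_{A_i}\}$ decrease strictly until they are empty. The flats $F_{A_i}$ are nested, so $x=\sum_ie_{F_{A_i}}$ lies in $L_\M$. For $j\in A_i\setminus A_{i+1}$ we have $x_{a_j}\geq i+1>x_{b_j}$, and the claim follows.

So a minimal $A$ with $U_A=\emptyset$ is a minimal blocked set. Suppose that $j$ is a coloop of $\D|A$. Adding $\{j\}$ to a partition of $A\setminus\{j\}$ that attains the minimum in \eqref{equ:dilworth}, we get a partition $(B_i)$ of $A$ that attains it as well. No part is blocked: this holds for proper subsets of $A$ by minimality, and for $\{j\}$ because $r(\{j\})=2$. Therefore
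\[
\rk(F_A)\leq\sum_i\rk(F_{B_i})\leq\sum_i\big(r(B_i)-1\big)=\rk_\D(A)\leq r(A)-1 \ .
\]
But $\rk(F_A)=r(A)$ because $A$ is blocked, a contradiction.
\end{proof}

\begin{thm}
\label{thm:connectivity2}
If $f_P\geq 0$, then $\Delta(\M,P)$ is $(\nu(\M,P)-2)$-connected.
\end{thm}

\begin{proof}
Let $U=\{x\in L_\M\mid\phi_P(x)>0\}$. A point of $L_\M$ is uniquely of the form $x=\sum_F\lambda_Fe_F$, with positive coefficients on a flag, and $\phi_P(x)=\sum_F\lambda_Ff_P(F)$. Scaling to zero the coefficients of the flats with $f_P(F)=0$ deformation retracts $U$ onto the punctured cone over $\Delta(\M,P)$. So it suffices to treat $U$.

The hypothesis means that $0\in P$. Let $P_0$ be the smallest face containing $0$, and let $v$ be a vertex of $P_0$. The cone $\R_{\geq0}P$ is generated by the directions of the edges of $P$ at $v$, together with the negatives of those along $P_0$. Hence it is generated by roots $(\alpha_j)_{j\in J}$, which span $\Lin(P-P)$. It follows that $U=\bigcup_{j\in J}U_{\{j\}}$. By Lemma \ref{lem:cover} and the nerve theorem, $U$ is homotopy equivalent to a complex on $J$ whose minimal non-faces are nonempty cyclic sets of $\D$. We conclude with Lemmas \ref{lem:cyclic} and \ref{lem:rank}.
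\end{proof}

\begin{rem}
\label{rem:sharp}
Let $\{a_0,\ldots,a_s\}$ be independent in $\M$, put $\alpha_j=e_{a_j}-e_{a_0}$, and let $P=\sum_{j=1}^s[-\alpha_j,\alpha_j]$. The $\alpha_j$ map $L_\M$ onto $\R^s$, so $\nu(\M,P)=s$. Run the proof above with the roots $\pm\alpha_j$. A set of these roots without two opposite ones is independent in $\D$, so the nerve is the boundary of a cross-polytope. Hence $\Delta(\M,P)\simeq S^{s-1}$, and the bounds in Theorems \ref{thm:vanishing2} and \ref{thm:connectivity2} are sharp.
\end{rem}

\subsection{Shellability of tropical initial degenerations}

Recall that a pure polytopal complex is \emph{shellable} if its facets can be ordered so that each facet $Q$ but the first meets the union of the earlier ones in a nonempty initial segment of a shelling of $\partial Q$ \cite[Definition 8.1]{Zie}.

We call $w\in\R^E$ \emph{generic} if no alternating sum of a positive even number of distinct coordinates of $w$ vanishes. Fix such a $w$ and put $X=L_\M+w$. For a closed cone $\gamma$ of the braid fan, let $\Pi_\gamma$ be the face of the permutohedron with normal cone $\gamma$. Thus
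\[
\mC_w(\M)=\{\Pi_\gamma\mid\gamma\cap X\neq\emptyset\} \ .
\]
We represent each point of $N_\R$ by the vector $x$ with $\min_ex_e=0$, and set $\|x\|=\sum_ex_e$. This function is convex on $N_\R$ and linear on the cones of the braid fan. Let $\gamma(x)$ be the smallest such cone containing $x$.

For $x\in X$, let $\Gamma(x)$ be the bipartite graph whose vertices are the level sets of $x$ and the level sets of $x-w$. Each $e\in E$ is an edge, joining the two level sets that contain it. A cycle would give a vanishing alternating sum of coordinates of $w$, so $\Gamma(x)$ is a forest. If $x$ has $p$ level sets and $x-w$ has $q$, it follows that
\begin{equation}
\label{equ:forest}
\dim\Pi_{\gamma(x)}=|E|-p\leq q-1\leq d \ .
\end{equation}
We call $x$ a \emph{node} if both inequalities are equalities, that is, if $\Gamma(x)$ is a tree and $q=d+1$.

\begin{lem}
\label{lem:minimum}
Let $\gamma$ be either $N_\R$ or a cone of the braid fan meeting $X$. Then $\|\cdot\|$ has a unique minimizer $y_\gamma$ on $\gamma\cap X$, and $y_\gamma$ is a node. Every other point of $\gamma\cap X$ is joined to $y_\gamma$ by a piecewise linear path in $\gamma\cap X$ along which $\|\cdot\|$ strictly decreases.
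\end{lem}

\begin{proof}
The representatives of the points of $\gamma\cap X$ form a closed subset of $\R^E_{\geq0}$, so a minimizer $y$ exists. For $x\in\gamma\cap X$ and $\lambda\geq0$, the vector $\min\{x,y+\lambda\mathbf 1\}$ belongs to this subset as well. Taking $\lambda=0$ shows that $y\leq x$ coordinatewise, which gives uniqueness. Letting $\lambda$ decrease from $\max_e(x_e-y_e)$ to $0$ gives the path.

Suppose that $y$ is not a node, and let $B=\{e\mid y_e=0\}$. Let $\emptyset=F_0\subsetneq\dots\subsetneq F_q=E$ be the superlevel sets of $y-w$, which are flats, and put $C_i=F_i\setminus F_{i-1}$. We will find a union $G$ of level sets of $y$, with $B\subseteq G\subsetneq E$, such that $F_{i-1}\cup(G\cap C_i)$ is a flat for every $i$. Then $y-\epsilon e_{E\setminus G}$ lies in $\gamma(y)\cap X\subseteq\gamma\cap X$ for small $\epsilon>0$, contradicting minimality.

If $\Gamma(y)$ is disconnected, let $G$ be the edge set of the component containing the vertex $B$. Otherwise $\Gamma(y)$ is a tree and $q\leq d$, so $\rk(F_i)\geq\rk(F_{i-1})+2$ for some $i$. Let $e\in C_i$ be the first edge of the path from the vertex $C_i$ to $B$, and put $C=\cl(F_{i-1}\cup\{e\})\setminus F_{i-1}\subsetneq C_i$. Delete the edges in $C_i\setminus C$, and let $G$ be the edge set of the component containing $B$. The deleted edges lead away from $B$, so $C_i$ is the only vertex of this component that has lost an edge. Hence $G\cap C_i=C$, while every other vertex of $\Gamma(y)$ has either all or none of its edges in $G$. So $G$ is as required.
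\end{proof}

\begin{thm}
\label{thm:shelling2}
Let $w$ be generic. Then $\mC_w(\M)$ is pure of dimension $d$, and $x\mapsto\Pi_{\gamma(x)}$ is a bijection from the nodes to its facets. Every ordering of the nodes by nondecreasing $\|x\|$ is a shelling.
\end{thm}

\begin{proof}
Each face $\Pi_\gamma$ of the complex lies in $\Pi_{\gamma(y_\gamma)}$, which has dimension $d$ by Lemma \ref{lem:minimum}. So the complex is pure, and its facets come from nodes.

Let $x$ be a node, and put $Q=\Pi_{\gamma(x)}$. The point $x-w$ is in the relative interior of a maximal cone of $\Sigma_\M$, whose span $W$ consists of the vectors that are constant on the level sets of $x-w$. Near $x$, the set $X$ agrees with $x+W$. Since $\Gamma(x)$ is connected, the projection
\[
W\to N_\R/\Lin(\gamma(x))
\]
is injective, and by \eqref{equ:forest} it is an isomorphism. In particular, $x$ is isolated in $\gamma(x)\cap X$. This set is connected by Lemma \ref{lem:minimum}, so it equals $\{x\}$. Distinct nodes therefore give distinct facets.

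Use the isomorphism above to regard the normal fan of $Q$ as a fan in $W$. Its cones $\overline\gamma$ correspond to the cones $\gamma\supseteq\gamma(x)$, and $\gamma\cap X$ agrees with $x+\overline\gamma$ near $x$. The directional derivative
\[
\psi(v)=\lim_{\epsilon\downarrow0}\frac{\|x+\epsilon v\|-\|x\|}{\epsilon}
\]
is convex on $W$ and linear on each $\overline\gamma$.

A face $\Pi_\gamma$ of $Q$ lies in an earlier facet if and only if $\gamma$ contains an earlier node. By Lemma \ref{lem:minimum}, this is equivalent to $x\neq y_\gamma$, and hence to $\psi$ being negative somewhere on $\overline\gamma$. By linearity, it is equivalent to $\psi$ being negative on a ray of $\overline\gamma$. So $Q$ meets the earlier facets in the union of those facets of $Q$ on whose normal rays $\psi$ is negative. By Lemma \ref{lem:minimum} for $\gamma=N_\R$, this union is nonempty unless $x$ is the first node.

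Let $\phi$ be the support function on $W$ of a translate of $Q$ with the origin in its relative interior. For small $\epsilon>0$, the function $\psi+\epsilon\phi$ is the support function of a polytope $Q'$ with the same normal fan as $Q$. It is negative on the rays on which $\psi$ is negative, and positive on all other rays. The facets found above thus correspond to the facets of $Q'$ visible from the origin, which lies on no facet hyperplane. By the theorem of Bruggesser and Mani \cite[Theorem 8.12]{Zie}, the facets visible from such an exterior point are an initial segment of a shelling of $\partial Q'$. This proves the theorem.
\end{proof}

\begin{thebibliography}{HSWW26}

\bibitem[AB]{AB}
K.~Adiprasito and A.~Bj\"orner, \emph{Morse theory and Lefschetz properties on smooth tropical varieties}, arXiv:1401.7301 (revised version).

\bibitem[ADH23]{ADH}
F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023), 727--794.

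\bibitem[AHK18]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[Che26]{Cheng}
R.~Cheng, \emph{Numerical Kawamata--Viehweg vanishing for rank-three matroids}, arXiv:2610.41631.

\bibitem[DS04]{DS}
M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. \textbf{9} (2004), 1--27.

\bibitem[EFL25]{EFL}
C.~Eur, A.~Fink, and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[Fol66]{Fol}
J.~Folkman, \emph{The homology groups of a lattice}, J. Math. Mech. \textbf{15} (1966), 631--636.

\bibitem[Gar73]{Gar}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem[HSWW26]{HSWW}
S.~Hiatt, C.~Simpson, B.~Wang, and C.~Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.

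\bibitem[Oxl11]{Ox}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Pos]{Pos}
\emph{Positivity of the $g$-polynomial}, preprint, arXiv:2612.50611.

\bibitem[Sch03]{Sch}
A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[Wan26]{Wang}
Y.~Wang, \emph{Grothendieck weights and $K$-theoretic positivity for matroids}, arXiv:2608.09844.

\bibitem[Zie95]{Zie}
G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
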